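\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{S^{d-1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Elementary Bounds for the Triangle Operator]{Elementary Bounds for the Triangle Averaging Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the bilinear average over unit equilateral triangles in $\R^d$. We give a short, self-contained proof that for $d\geq5$ it maps $L^p\times L^q\to L^r$ whenever $(1/p,1/q,1/r)$ lies in the closed convex hull of $(0,0,0)$, $(1,0,1)$, $(0,1,1)$ and $(2/3,2/3,4/3)$. This contains the theorem of Palsson and Sovine. The proof consists of H\"older's inequality and a linear change of one variable. It uses no Fourier analysis, decomposition or interpolation.
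\end{abstract}

\maketitle

\section{Introduction}

Averaging a function over a curved surface improves its integrability. For spheres this goes back to Strichartz \cite{Strichartz} and Littman \cite{Littman}, and the usual proof relies on the decay of the Fourier transform of surface measure. Multilinear spherical averages, beginning with those of Oberlin \cite{Oberlin}, have been studied both by Fourier methods and by geometric ones. For instance, the bilinear spherical maximal operator was bounded in \cite{BGHHO} by decomposing its multiplier, and Jeong and Lee \cite{JL} later found its full range of exponents through a pointwise bound by linear operators.

Greenleaf and Iosevich \cite{GI} were led to averages over equilateral triangles in the plane by a three-point version of the Falconer distance problem. Palsson and Sovine \cite{PS} took up the operator in higher dimensions. It is given by
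\[
T(f,g)(x)=\int_M f(x-u)g(x-v)\,d\mu(u,v),
\]
where $\mu$ is the normalized surface measure on
\[
M=\{(u,v)\in\R^d\times\R^d : |u|=|v|=|u-v|=1\}.
\]
Their main theorem \cite[Theorem 1]{PS} states that for $d\geq7$ the operator $T$ is bounded from $L^p\times L^q$ to $L^r$ when $(1/p,1/q,1/r)$ belongs to
\begin{equation}\label{PSregion}
\operatorname{Conv}\Big\{(0,0,0),\ (1,0,1),\ (0,1,1),\ \Big(\frac1{p_d},\frac1{p_d},\frac2{p_d}\Big)\Big\},
\qquad p_d=\frac{19d-4}{11d-12}.
\end{equation}
The substance lies in the range $r<1$, where Minkowski's inequality is unavailable. Their proof estimates $\widehat\mu$ and its derivatives, splits $\widehat\mu$ by three partitions of unity, applies a bilinear multiplier theorem to the pieces, and interpolates.

Two shorter routes have appeared since. Cook, Lyall and Magyar \cite{CLM} proved that
\begin{equation}\label{CLMbound}
|T(f,g)(x)|\leq C\,\norm{f(x-\cdot)}_{L^p(\sigma)}\norm{g(x-\cdot)}_{L^q(\sigma)}
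\end{equation}
for $p=q=\frac m{m-1}$, where $m\geq2$ is an integer, $d\geq2m$, and $\sigma$ is the normalized surface measure on $\Sd$. Their method repeats vertices $m$ times by H\"older's inequality and estimates the resulting weight. The case $m=3$, interpolated with the bounds for $r\geq1$, gives \eqref{PSregion}. Iosevich, Palsson and Sovine \cite{IPS} reached $p=q=\frac{d+1}{d}$ for all $d\geq2$. They bound $T$ into $L^1$ by the Littman--Strichartz theorem, as in \cite{GIKL}, and pass below $L^1$ by a decomposition into cubes due to Grafakos and Kalton \cite{GK}. Bilinear interpolation again gives \eqref{PSregion}. For recent $L^p$-improving estimates for $T$, see Iosevich, Palsson and Pham \cite{IPP}.

The purpose of this note is to prove the following theorem from first principles.

\begin{theorem}\label{main}
Let $d\geq5$, and let $p,q\in[1,\infty]$ satisfy
\begin{equation}\label{region}
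\frac2p+\frac1q\leq2\qquad\text{and}\qquad\frac1p+\frac2q\leq2.
\end{equation}
Then \eqref{CLMbound} holds, and for $\frac1r=\frac1p+\frac1q$ we have
\[
\norm{T(f,g)}_{L^r(\R^d)}\leq C\norm{f}_{L^p(\R^d)}\norm{g}_{L^q(\R^d)}.
\]
In both inequalities $C$ depends only on $d$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=4]
\draw[fill=gray!15] (0,0)--(1,0)--(2/3,2/3)--(0,1)--cycle;
\draw[dashed] (1,0)--(11/19,11/19)--(0,1);
\draw[->] (-0.08,0)--(1.15,0) node[right] {$\frac1p$};
\draw[->] (0,-0.08)--(0,1.15) node[above] {$\frac1q$};
\fill (1,0) circle (0.013) node[below] {\small$(1,0)$};
\fill (0,1) circle (0.013) node[left] {\small$(0,1)$};
\fill (2/3,2/3) circle (0.013) node[above right] {\small$(\frac23,\frac23)$};
\end{tikzpicture}
\caption{The region \eqref{region}. For every $d\geq 7$ the exponents in \eqref{PSregion} lie on or below the dashed line, whose corner is $(\frac{11}{19},\frac{11}{19})$.}
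\end{figure}

\begin{remark}
Since $p_d>\frac{19}{11}>\frac32$, each of the four points in \eqref{PSregion} satisfies \eqref{region} and $\frac1r=\frac1p+\frac1q$. These conditions are preserved by convex combinations. Hence Theorem~\ref{main} contains the theorem of Palsson and Sovine, boundary included.
\end{remark}

The pointwise bound also applies to the maximal version of $T$, as we record in Section~\ref{smax}.

\subsection*{Contributions of this note:}
What is new is the proof. The Lebesgue space bounds for $T$ are contained in those of \cite{IPS}, and the plan of passing through \eqref{CLMbound} is that of \cite{CLM}, the closest earlier work. Expanding a power of a Radon transform as an integral over several points, with a Jacobian of Blaschke--Petkantschin type, is a device familiar from Drury \cite{Drury} and Christ \cite{Christ}.

Our observation is that two points suffice if the Jacobian is inserted as a weight on each fiber of $M$, before integrating over the fibers. The H\"older exponent is then no longer tied to the number of points. As it varies it traces out a whole edge of the region \eqref{region}, so nothing is left to interpolate.

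\subsection*{Overview of the proof:}
Once $u\in\Sd$ is chosen, the vertex $v$ ranges over the $(d-2)$-dimensional sphere
\[
N_u=\Big\{\tfrac12u+\tfrac{\sqrt3}2\,\omega : \omega\in\Sd,\ \omega\perp u\Big\}.
\]
Let $\sigma_u$ be its normalized surface measure, and for Borel $G\geq0$ on $\Sd$ put
\[
AG(u)=\int G\,d\sigma_u .
\]
It was suggested in \cite{PS} that one might majorize $T$ by taking the supremum of these averages over $u$. We take their $L^{2q}$ norm instead.

\begin{proposition}\label{key}
For $d\geq5$ and $\frac32\leq q\leq\infty$ we have $\norm{AG}_{L^{2q}(\sigma)}\leq C\norm{G}_{L^q(\sigma)}$, where $C$ depends only on $d$.
\end{proposition}

Bounds of this kind are usually drawn from the theory of Fourier integral operators. Here we write $(AG)^2$ as an average over pairs of points of a fiber. When such pairs are weighted by the sine of the angle between them, they have bounded density with respect to independent pairs on $\Sd$. Section~\ref{sfiber} describes $\mu$, Section~\ref{spairs} proves this comparison, and Section~\ref{sbounds} deduces Proposition~\ref{key} and Theorem~\ref{main}.

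\section{Fibering the Manifold}\label{sfiber}

Call a finite Borel measure $\nu$ on $\Sd\times\Sd$ \emph{invariant} if it is preserved by $(v,w)\mapsto(Rv,Rw)$ for all $R\in O(d)$. The orbits of this action are the level sets of $v\cdot w$. So for Borel $\Phi\geq0$ the Haar average $\int_{O(d)}\Phi(Rv,Rw)\,dR$ has the form $\phi(v\cdot w)$, and Tonelli's theorem gives
\begin{equation}\label{avg}
\int\Phi\,d\nu=\int\phi(v\cdot w)\,d\nu(v,w)\qquad\text{for every invariant }\nu.
\end{equation}
In particular, the orbit $M=\{u\cdot v=\frac12\}$ carries only one invariant probability measure. Both $\mu$ and $d\sigma_u(v)\,d\sigma(u)$ are such measures, the latter because $R$ takes $\sigma_u$ to $\sigma_{Ru}$. Therefore
\begin{equation}\label{fiber}
\int_M F(u)G(v)\,d\mu(u,v)=\int F\cdot AG\,d\sigma
\end{equation}
for Borel $F,G\geq0$. The isometry $(u,v)\mapsto(v,u)$ also preserves $\mu$, so $T(f,g)=T(g,f)$.

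\section{Comparing Pairs of Points}\label{spairs}

By spherical coordinates, the inner product of two independent uniform points of $S^n$ has density
\begin{equation}\label{slice}
c_n(1-t^2)^{\frac{n-2}2},\qquad -1<t<1,
\end{equation}
where $c_n$ is a normalizing constant. Lowering $n$ by one removes a factor $(1-t^2)^{1/2}$. To restore it we use the weight
\[
W(v,w)=\big(1-(v\cdot w)^2\big)^{1/2}\leq1 .
\]

\begin{lemma}\label{pairs}
For $d\geq5$ there is a finite $K=K(d)$ such that
\begin{equation}\label{neg}
\iint W^{-2}\,d\sigma_u\,d\sigma_u\leq K
\end{equation}
for every $u\in\Sd$, and
\begin{equation}\label{dom}
\int\Big(\iint\Phi\,W\,d\sigma_u\,d\sigma_u\Big)d\sigma(u)\leq K\iint\Phi\,d\sigma\,d\sigma
\end{equation}
for every Borel $\Phi\geq0$ on $\Sd\times\Sd$.
\end{lemma}

\begin{proof}
Write two points of $N_u$ as $v=\frac12u+\frac{\sqrt3}2\omega$ and $w=\frac12u+\frac{\sqrt3}2\omega'$, and set $s=\omega\cdot\omega'$ and $t=v\cdot w$. Then $t=\frac14+\frac34s$. Convexity gives $t^2\leq\frac14+\frac34s^2$, that is,
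\begin{equation}\label{st}
1-s^2\leq\tfrac43(1-t^2).
\end{equation}
Under $\sigma_u\times\sigma_u$ the variable $s$ has the density \eqref{slice} with $n=d-2$. By \eqref{st}, the left side of \eqref{neg} is at most $\frac43c_{d-2}\int_{-1}^1(1-s^2)^{\frac{d-6}2}\,ds$, which is finite for $d\geq5$.

Each side of \eqref{dom} integrates $\Phi$ against an invariant measure, so by \eqref{avg} we may assume that $\Phi(v,w)=\phi(v\cdot w)$. By \eqref{st} and $ds=\frac43\,dt$, the left side is then
\[
c_{d-2}\int_{-1}^1\phi(t)(1-t^2)^{\frac12}(1-s^2)^{\frac{d-4}2}\,ds
\leq c_{d-2}\Big(\frac43\Big)^{\frac{d-2}2}\int_{-1}^1\phi(t)(1-t^2)^{\frac{d-3}2}\,dt .
\]
By \eqref{slice} with $n=d-1$, the last integral equals $c_{d-1}^{-1}\iint\Phi\,d\sigma\,d\sigma$.
\end{proof}

\section{\texorpdfstring{$L^p\times L^q\to L^r$}{Lp x Lq to Lr} Bounds}\label{sbounds}

\begin{proof}[Proof of Proposition \ref{key}]
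Let $\frac32\leq q<\infty$. We have
\[
AG(u)^2=\iint G(v)G(w)\,W^{1/q}\cdot W^{-1/q}\,d\sigma_u(v)\,d\sigma_u(w),
\]
so H\"older's inequality gives
\[
AG(u)^{2q}\leq\Big(\iint G(v)^qG(w)^q\,W\,d\sigma_u\,d\sigma_u\Big)\Big(\iint W^{-\frac1{q-1}}\,d\sigma_u\,d\sigma_u\Big)^{q-1}.
\]
Since $\frac1{q-1}\leq2$ and $W\leq1$, the second factor is at most $K^{q-1}$ by \eqref{neg}. Integrating in $u$ and using \eqref{dom}, we get
\[
\int(AG)^{2q}\,d\sigma\leq K^q\Big(\int G^q\,d\sigma\Big)^2 .
\]
This is the claim, with $C=K^{1/2}$. The case $q=\infty$ follows by letting $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $T(f,g)=T(g,f)$, we may assume that $p\leq q$. Then \eqref{region} gives $q\geq\frac32$ and $\frac1p+\frac1{2q}\leq1$. Take $f$ and $g$ Borel, and for $u\in\Sd$ write $f_x(u)=|f(x-u)|$ and $g_x(u)=|g(x-u)|$. By \eqref{fiber}, H\"older's inequality for the probability measure $\sigma$, and Proposition~\ref{key},
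\[
T(|f|,|g|)(x)=\int f_x\cdot Ag_x\,d\sigma
\leq\norm{f_x}_{L^p(\sigma)}\norm{Ag_x}_{L^{2q}(\sigma)}
\leq C\norm{f_x}_{L^p(\sigma)}\norm{g_x}_{L^q(\sigma)} .
\]
This proves \eqref{CLMbound}. By Tonelli's theorem, the function $x\mapsto\norm{f_x}_{L^p(\sigma)}$ has $L^p(\R^d)$ norm at most $\norm f_{L^p(\R^d)}$, and likewise for $g$ and $q$. H\"older's inequality in $x$, which holds for $\frac1r=\frac1p+\frac1q$ also when $r<1$, now yields
\[
\norm{T(|f|,|g|)}_{L^r(\R^d)}\leq C\norm f_{L^p(\R^d)}\norm g_{L^q(\R^d)} .
\]
Thus for $f\in L^p$ and $g\in L^q$ the integral defining $T(f,g)$ converges absolutely almost everywhere and satisfies the stated bound.
\end{proof}

\section{The Maximal Operator}\label{smax}

We end with a by-product, obtained from \eqref{CLMbound} in the same way as the maximal bounds of \cite{CLM}. For Schwartz functions $f$ and $g$ let
\[
\mathcal T(f,g)(x)=\sup_{t>0}\Big|\int_M f(x-tu)g(x-tv)\,d\mu(u,v)\Big| .
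\]
In this section only, we use Stein's theorem \cite{Stein} that $\mathcal Mh(x)=\sup_{t>0}\int|h(x-tu)|\,d\sigma(u)$ is bounded on $L^\lambda(\R^d)$ for $d\geq3$ and $\lambda>\frac d{d-1}$.

\begin{corollary}
Let $d\geq5$, $p,q\in[1,\infty]$ and $\frac1r=\frac1p+\frac1q$. If $\frac2p+\frac1q$ and $\frac1p+\frac2q$ are both less than $\frac{2(d-1)}d$, then $\mathcal T$ is bounded from $L^p(\R^d)\times L^q(\R^d)$ to $L^r(\R^d)$.
\end{corollary}

\begin{proof}
Choose a finite $\lambda>\frac d{d-1}$ such that the exponents $a=p/\lambda$ and $b=q/\lambda$ satisfy \eqref{region}. Applying \eqref{CLMbound} with these exponents to dilates of $f$ and $g$ gives
\[
\mathcal T(f,g)\leq C\big(\mathcal M|f|^a\big)^{1/a}\big(\mathcal M|g|^b\big)^{1/b},
\]
where a factor with infinite exponent is read as $\norm f_{L^\infty}$ or $\norm g_{L^\infty}$. By Stein's theorem the first factor has $L^p$ norm $\lesssim\norm f_{L^p}$ and the second has $L^q$ norm $\lesssim\norm g_{L^q}$. H\"older's inequality completes the proof.
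\end{proof}

\end{document}
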